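# Densities for Cotangent Sums and Quantum Modular Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cotangent sums which occur in the Nyman–Beurling criterion have a limit law, as do the values of a quantum modular form of positive weight. These laws are known to have no atoms. We prove that the limit law of the cotangent sums has a density, and that it is reached with a power saving.

This follows from a phase transition for real quantum modular forms of weight $k>0$. A nondegenerate limit law is absolutely continuous if $k<2$. It is singular, of dimension exactly $2/k$, if $k>2$.

The proof lifts the limiting series to a space of functions on which the continued fraction monoid acts, as in the construction of the complex Brjuno function. The new variable serves as a transversality parameter.

## 1. Introduction

### 1.1 Cotangent sums and their limit laws

For real $\alpha>-1$ and coprime $p,q\ge1$ let
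$$c_\alpha(p/q)=q^\alpha\sum_{m=1}^{q-1}\cot(\pi mp/q)\,\zeta(-\alpha,m/q),$$
where $\zeta(s,t)$ is the Hurwitz zeta function. The best known case is
$$c_0(p/q)=-\sum_{m=1}^{q-1}\frac mq\cot\frac{\pi mp}{q}.$$
Up to sign and inversion of $p$ modulo $q$, this is the Vasyunin sum, which enters the Gram matrix of the Nyman–Beurling criterion for the Riemann hypothesis.

Put $k=1+\alpha$. Bettin and Conrey [BC] proved the reciprocity formula
$$c_\alpha(p/q)+(q/p)^k\,c_\alpha(q/p)=h_\alpha(p/q)+\lambda\,q^\alpha/p. \tag{1.1}$$
Here $\lambda=-\alpha\zeta(1-\alpha)/\pi$, read as $1/\pi$ when $\alpha=0$. The period function $h_\alpha$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and grows at most like a power of $1/|z|$ as $z\to0$ in $|\arg z|\le\pi/4$. Apart from its last term, (1.1) says that $c_\alpha$ is a quantum modular form of weight $k$ in the sense of Zagier [Z].

Maier and Rassias [MR] showed that $c_0(p/q)/q$ has a limit law with a continuous distribution function as $q\to\infty$. Bettin [Be] extended their theorem to the full range of $p$. Bettin and Drappeau [BD2] constructed limit laws for general quantum modular forms of nonzero weight and proved, under natural hypotheses, that they have no atoms.

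In weight zero the limit laws are explicit stable laws [BD1]. In positive weight they are laws of very irregular series. For $c_0$ the series is $\frac2\pi\sum_n(\{nx\}-\frac12)/n$, which is unbounded on every interval. To our knowledge it has remained open whether this law has a density.

### 1.2 The series and its lift

Fix $k>0$ and matrices $\rho_a\in O(d)$, $a\ge1$, which generate a finite group. Let $h:(0,1]\to\mathbb R^d$ be of class $C^2$, with
$$|h(t)|+|h'(t)|+|h''(t)|\le Ct^{-A} \tag{1.2}$$
for some $A\ge1$. By Cauchy's estimates, $h_\alpha$ satisfies (1.2). For irrational $x=[0;a_1,a_2,\dots]$ with convergents $p_j/q_j$ we set
$$F(x)=\sum_{j\ge1}\rho_{a_1}\cdots\rho_{a_j}\,q_j^{-k}\,h(q_{j-1}/q_j). \tag{1.3}$$
The limit laws of positive weight are laws of such series (see [BD2] and Section 5).

Marmi, Moussa and Yoccoz [MMY] study the Brjuno series by replacing it with a sum of transforms of one function of a new variable $z\notin[0,1]$, under the continued fraction monoid. We use the same action, but we sum along a single branch of the monoid:
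$$(L_a\varphi)(\xi)=(a+\xi)^{-k}\rho_a\,\varphi\Big(\frac1{a+\xi}\Big),\qquad \Phi(x,\cdot)=\sum_{j\ge1}L_{a_1}\cdots L_{a_j}h. \tag{1.4}$$
For integer $k$ and trivial $\rho_a$, the substitution $\varphi\mapsto\xi^{-k}\varphi(-1/\xi)$ turns their operator $L^{(k)}_{g(a)}$ into $L_a$. One has $F(x)=\Phi(x,0)$. Although $\Phi$ is rough in $x$, it is as regular in $\xi$ as $h$ is.

### 1.3 Main results

Let $\ell_0$ be a linear form on $\mathbb R^d$ such that $\ell_0\circ F$ is not almost everywhere constant. Let $x$ be uniform in $(0,1)$. We prove the following (Theorems 4.2 and 4.3):

(i) *if $k<2$, then for every Lipschitz function $u$ the law of $\ell_0\circ F+u$ has a density, which belongs to $L^{1+\delta}$ for some $\delta>0$;*

(ii) *if $k\ge2$, the law of $\ell_0\circ F$ has dimension $2/k$, so that it is singular when $k>2$.*

The consequences for quantum modular forms are stated in Corollary 5.2. For the cotangent sums we obtain (Theorem 5.3):

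(iii) *the limit law of $q^{-1-\alpha}c_\alpha(p/q)$ is absolutely continuous for every $\alpha>-1$ which is not an odd integer. For $|\alpha|<1$, and in particular for $c_0$, the distribution functions converge uniformly with error $O(q^{-\delta})$.*

For odd $\alpha\ge1$ the sums vanish identically. We do not decide absolute continuity for a general series of weight exactly $2$. Nor do we treat negative or complex weights, or the joint law of several coordinates.

### 1.4 The method and its sources

Averaging an $L^2$ norm over a parameter is the transversality method of Solomyak [So] and Peres–Schlag [PS]. Tsujii [T] applied it to skew products over expanding maps. It requires control of the tangencies between the curves $\xi\mapsto\Phi(x,\xi)$, and we assume none.

The main point here is that such control is automatic. A small change of $x$ moves the pair $(\Phi,\partial_\xi\Phi)$ in the direction $(1,-kx/(1+x\xi))$, and this direction depends on $x$. A tangency between the curves of two distant points therefore constrains each point separately (Proposition 3.4).

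Multiplying estimates over scales, and passing from a typical parameter to every parameter by equidistribution, follow Hochman and Shmerkin [HS]. As we recall, Algom, Rodriguez Hertz and Wang have used a quantitative form of this principle for projections of self-similar measures. Raising an exponent outside polynomially small sets is in the spirit of [BFLM]. For related series, dichotomies for the dimension of the graph are proved in [RS, LPTX].

### 1.5 Summary of the contents

Section 2 describes the self-similarity of $\Phi$. Section 3 proves that its laws are spread out with the largest possible exponent. Section 4 deduces (i) and (ii), and Section 5 contains the arithmetic applications. The Appendix collects the facts on continued fractions that we use.

## 2. The monoid and its action

Throughout Sections 2–4 we assume that $\ell_0\circ F$ is not almost everywhere constant. Lebesgue measure is written $|\cdot|$. The constants $C$ may depend on the data of 1.2.

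### 2.1 Words and states

**2.1.1** For a word $g=(a_1,\dots,a_n)$ let $g\cdot x=[0;a_1,\dots,a_n+x]$, $I_g=g\cdot(0,1)$ and $p_g/q_g=g\cdot0$. For $\xi\in[0,1]$ put
$$\rho_g=\rho_{a_1}\cdots\rho_{a_n},\qquad Q_g=q_g+p_g\xi,\qquad \xi_g=[0;a_n,\dots,a_1+\xi].$$
Then $q_g\le Q_g\le2q_g$, $|d\xi_g/d\xi|=Q_g^{-2}$, and $L_{a_1}\cdots L_{a_n}\varphi=Q_g^{-k}\rho_g\varphi(\xi_g)$.

**2.1.2** Let $\mathcal L$ be the finite set of the forms $\ell_0\rho_g$. A *state* is a point $\omega=(\ell,\xi)$ of $\Omega=\mathcal L\times[0,1]$. We give $\Omega$ the product $d\omega$ of counting measure and Lebesgue measure. Write $\Phi_\omega(x)=\ell(\Phi(x,\xi))$ and $\omega g=(\ell\rho_g,\xi_g)$. From (1.4),
$$\Phi_\omega(g\cdot x)=C_g(\omega)+Q_g^{-k}\,\Phi_{\omega g}(x), \tag{2.1}$$
where $C_g(\omega)$ is the sum of the first $n$ terms.

Let $m_\xi=(1+\xi)(1+\xi x)^{-2}dx$. This probability measure has density between $1/2$ and $2$, and $m_0$ is Lebesgue measure. If $g\cdot x$ has law $m_\xi$ conditioned on $I_g$, then $x$ has law $m_{\xi_g}$ (see A1.2). We denote by $\mu_\omega$ the law of $\Phi_\omega$ under $m_\xi$.

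**Lemma 2.1** *For measurable $f\ge0$ on $\Omega$ and $N\ge1$,*
$$\sum_{1\le\operatorname{length}(g)\le N}|I_g|\int f(\omega g)\,d\omega\le4N\int f\,d\omega .$$

*Proof.* One has $|I_g|\le q_g^{-2}\le4|d\xi_g/d\xi|$. For words of a given length, the ranges of $\xi\mapsto\xi_g$ have disjoint interiors. Finally $\ell\mapsto\ell\rho_g$ permutes $\mathcal L$. ∎

### 2.2 Size and nondegeneracy

Let $G_M$ be the set of $x$ with $a_j\le Mj^2$ for all $j$. Its complement has measure at most $C/M$. We fix $M_0$ with $|G_{M_0}|\ge1/2$. If $g\cdot x\in G_M$ and $g$ has length $n$, then $x\in G_{M(n+1)^2}$.

By (1.2), the $j$-th term of (1.4) has $C^2[0,1]$ norm at most $Cq_j^{-k}a_j^A$. Since $q_j$ grows exponentially,
$$\|\Phi(x,\cdot)\|_{C^2[0,1]}\le CM^A\qquad(x\in G_M), \tag{2.2}$$
and the same holds for all partial sums. Hence $\Phi_\omega$ and its partial sums exceed $t$ in modulus with probability at most $Ct^{-1/A}$. We call this the *tail bound*.

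**Lemma 2.2** *There is $\delta\in(0,1/4)$ such that $\mu_\omega[w-2\delta,w+2\delta]\le1-2\delta$ for all $\omega$ and $w$.*

*Proof.* For almost every $x$, $\Phi_\omega(x)$ is continuous in $\omega$. If the lemma fails, compactness therefore gives a state $\omega=(\ell,\xi)$ with $\Phi_\omega$ almost everywhere constant. By (2.1) the same holds for every $\Phi_{\omega g}$.

The $\rho_a$ generate a finite group, so for each $a$ there is a word $g$ ending in $a$ with $\ell\rho_g=\ell_0$. For this word $\xi_g\le1/a$. Letting $a\to\infty$ shows that $\ell_0\circ F$ is almost everywhere constant, a contradiction. ∎

## 3. Non-concentration

### 3.1 A first Hölder estimate

**Proposition 3.1** *There are $s_0,K>0$ such that $\mu_\omega[w-\varepsilon,w+\varepsilon]\le K\varepsilon^{s_0}$ for all $\omega$, $w$ and $\varepsilon\le1$.*

*Proof.* Let $x$ have law $m_\xi$, let $g$ be its prefix of length $n$, and put
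$$Z=\frac{1+|w|}{1+Q_g^k\,|w-C_g(\omega)|}.$$
We first choose $0<b<\min\{1/(4A),1/(4k)\}$ and $n$ so that
$$\mathbb E\,Z^{2b}\le1-\delta/2\qquad\text{for all }\omega,w. \tag{3.1}$$

Suppose $|w|\ge w_0$, with $w_0\ge1$ large and independent of $b,n$. By the tail bound, the event $|C_g|\ge|w|/2$ contributes at most $C|w|^{-1/A}(1+|w|)^{1/(2A)}\le1/2$. Outside this event $Z\le4q_g^{-k}$.

Suppose $|w|<w_0$. For large $n$, Lemma 2.2 and (2.1) show that $|C_g-w|\le\delta$ has probability at most $1-\delta$. This event contributes at most $(1+w_0)^{2b}(1-\delta)$, which is less than $1-\delta/2$ for small $b$. Outside it $Z\le(1+w_0)\delta^{-1}q_g^{-k}$.

Taking $n$ large now gives (3.1), and also $Q_g^k\ge2$.

For $0<s_0<b$ let $\varrho(\varepsilon)=\max(\varepsilon^{s_0},\varepsilon^b)$. We claim that
$$\mu_\omega[w-\varepsilon,w+\varepsilon]\le K\varrho(\varepsilon)(1+|w|)^{-b}\qquad(\varepsilon>0). \tag{3.2}$$
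Given $\varepsilon_1\in(0,1)$, the tail bound proves this for $\varepsilon\ge\varepsilon_1$ if $K$ is large. Let $\varepsilon<\varepsilon_1$ and assume (3.2) for all radii at least $2\varepsilon$. By (2.1), the left side of (3.2) is at most
$$K(1+|w|)^{-b}\,\mathbb E\big[\varrho(Q_g^k\varepsilon)Z^b\big]\le K\varepsilon^{s_0}(1+|w|)^{-b}(1-\delta/2)^{1/2}\,\|Y\|_2,$$
where $Y=Q_g^{ks_0}+Q_g^{kb}\,\mathbf 1\{Q_g^k>1/\varepsilon_1\}$.

The variable $q_g^{2kb}$ is integrable by A1.2. Thus $\|Y\|_2\to1$ as $s_0,\varepsilon_1\to0$, uniformly in $\xi$. For small $s_0$ and $\varepsilon_1$ the induction closes. ∎

**Definition 3.2** A number $s\in(0,1)$ is *admissible* if, for some $c>0$ and all small $\varepsilon$, the set
$$B_\varepsilon=\big\{(x,\omega):\ \mu_\omega[\Phi_\omega(x)-\varepsilon,\Phi_\omega(x)+\varepsilon]>\varepsilon^s\big\}$$
has measure at most $\varepsilon^c$.

Any positive number below an admissible one is admissible. By Proposition 3.1, small numbers are admissible.

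### 3.2 Decomposition into scales

**3.2.1** Fix an admissible $s$ and a large integer $J$, and put $\gamma=1/J$. In what follows $\varepsilon$ is small in terms of $s$ and $J$. Set
$$r=\varepsilon^\gamma,\qquad \Lambda=r^{-\gamma/3},\qquad R=\Lambda^3r,\qquad M=\Lambda^{1/(3A+3k)}.$$
Note that $\Lambda\le\varepsilon^{-\gamma}$.

For $1\le j\le J$ let $W_j$ be the set of words $g$ with $q_g^k\ge r^{-j}$ and with no proper prefix having this property. Their intervals partition the irrationals of $(0,1)$. These words have length at most $N=O(\log1/\varepsilon)$.

If $x=g\cdot x'\in G_M$ with $g\in W_j$, then Section 2.2 gives
$$x'\in G_{M^2},\qquad r^{-j}\le Q_g^k\le\Lambda r^{-j}. \tag{3.3}$$
Moreover
$$\|\ell\circ\Phi(y,\cdot)\|_{C^2}\le\Lambda\qquad(y\in G_{M^2},\ \ell\in\mathcal L). \tag{3.4}$$

**3.2.2** Let $X=X_\varepsilon$ be the set of $x\in G_M$ with the following property. Whenever $k/2\le j\le J$, $x=g\cdot x'$ with $g\in W_j$, and $\ell\in\mathcal L$, one has $(x',(\ell,\xi)g)\notin B_R$ for a set of $\xi$ of positive measure. By Lemma 2.1,
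$$|(0,1)\setminus X|\le C/M+CJN\,|B_R|\le\varepsilon^{c'} \tag{3.5}$$
with $c'=c'(s,J)>0$.

As $\xi$ varies, $\xi_g$ moves by at most $q_g^{-2}\le r$. Since $2\Lambda r\le R/2$, (3.4) shows that for such $x,g$ and for *every* $\omega$,
$$\big|\{y\in G_{M^2}:\ |\Phi_{\omega g}(y)-\Phi_{\omega g}(x')|\le R/2\}\big|\le2R^s. \tag{3.6}$$
The set $X$ does not depend on $\omega$. This will be needed in Section 4.1.

**Lemma 3.3** *Let $k/2\le j<J$, $g\in W_j$, $\omega\in\Omega$, and let $U$ be an interval of length at most $2r^{j+1}$. The intervals $I_{ge}$, $ge\in W_{j+1}$, which meet $X\cap\Phi_\omega^{-1}(U)$ have total length at most $r^{s-2\gamma}|I_g|$.*

*Proof.* Fix a point $x=g\cdot x'$ of $X\cap\Phi_\omega^{-1}(U)$. Let $I_{ge}$ contain a point $\tilde x$ of this set, and let $z\in G_{M_0}$. Then $e\cdot z\in G_{M^2}$. By (2.1), (3.3) and (3.4),
$$|\Phi_\omega(ge\cdot z)-\Phi_\omega(\tilde x)|\le2\Lambda r^{j+1}.$$
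Therefore
$$|\Phi_{\omega g}(e\cdot z)-\Phi_{\omega g}(x')|\le\Lambda r^{-j}(2\Lambda+2)r^{j+1}\le R/2.$$
The points $e\cdot z$ fill at least a quarter of $I_e$. Thus (3.6) gives $\sum|I_e|\le8R^s$, and $\sum|I_{ge}|\le16R^s|I_g|\le r^{s-2\gamma}|I_g|$. ∎

Iterating the lemma, we obtain for $k/2\le j\le J$, $g\in W_j$ and all $\omega,w$:
$$\big|\{x\in X\cap I_g:\ |\Phi_\omega(x)-w|\le\varepsilon\}\big|\le r^{(s-2\gamma)(J-j)}|I_g|. \tag{3.7}$$

### 3.3 Tangencies

Write $D=\Phi_\omega(x)-\Phi_\omega(y)$ and $D'=\partial_\xi D$. For $0<\beta<1$ put
$$\kappa=\kappa(s,\beta)=\beta\min\Big\{\frac s2,\ \frac{2-ks}{4+4k}\Big\},\qquad C_0=2k+8.$$

**Proposition 3.4** *Let $s<2/k$ be admissible and let $J$ be large. For small $\varepsilon$ and every $\omega$,*
$$\big|\{(x,y)\in X^2:\ |D|\le\varepsilon,\ |D'|\le\varepsilon^\beta\}\big|\le\varepsilon^{s+\kappa-C_0\gamma}.$$

*Proof.* Put $b=\beta/(2+2k)$, $j_0=\lceil k(bJ+2)/2\rceil$ and $j_1=\lfloor(\beta-b)J\rfloor-1$. Then
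$$r^{2j_0/k}\le\varepsilon^br^2,\qquad \varepsilon^\beta\le\varepsilon^br^{j_1+1},\qquad j_1-2j_0\ge\beta J/2-2k-4. \tag{3.8}$$
In particular $k/2\le j_0<j_1<J$. We distinguish two kinds of pairs.

(a) *Pairs with $|x-y|<\varepsilon^b$.* Fix $x$. The intervals of $W_{j_0}$ which can contain $y$ have total length at most $4\varepsilon^b$. By (3.7), these pairs have measure at most
$$4\varepsilon^br^{(s-2\gamma)(J-j_0)}\le4\varepsilon^{s+b(1-ks/2)-(k+3)\gamma}.$$

(b) *Pairs with $|x-y|\ge\varepsilon^b$.* Let $j_0\le j<j_1$, and let $g,\tilde g\in W_j$ be the prefixes of $x,y$. Put
$$P=\Phi_\omega(x)-C_g(\omega),\qquad \tilde P=\Phi_\omega(y)-C_{\tilde g}(\omega),\qquad v=\frac{p_g}{Q_g},\qquad \tilde v=\frac{p_{\tilde g}}{Q_{\tilde g}}.$$
Differentiating (2.1) gives
$$\partial_\xi P=-kvP+O(\Lambda q_g^{-k-2})=-kvP+O(\Lambda\varepsilon^br^{j+2}),$$
and likewise for $\tilde P$. Hence
$$D'+k\tilde vD=E-k(v-\tilde v)P+O(\Lambda\varepsilon^br^{j+2}), \tag{3.9}$$
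where $E$ depends only on $\omega,g,\tilde g$.

By (3.8), the left side of (3.9) is $O(\varepsilon^br^{j+2})$. The fractions $p_g/q_g$ and $p_{\tilde g}/q_{\tilde g}$ are within $\varepsilon^br^2$ of $x$ and $y$. The map $t\mapsto t/(1+t\xi)$ has derivative at least $1/4$ on $[0,1]$, so $|v-\tilde v|\ge\varepsilon^b/8$.

Thus (3.9) determines $P$ up to $O(\Lambda r^{j+2})$. It follows that $\Phi_\omega(x)$ lies in an interval of length $2r^{j+1}$ which depends only on $\omega,g,\tilde g$. By symmetry the same is true of $\Phi_\omega(y)$.

Let $\mathcal A_j$ be the total area of the rectangles $I_g\times I_{\tilde g}$, with $g,\tilde g\in W_j$, which contain a pair of kind (b). Lemma 3.3 applies in both variables and gives
$$\mathcal A_{j+1}\le r^{2(s-2\gamma)}\mathcal A_j\qquad(j_0\le j<j_1).$$
In each rectangle of level $j_1$ we fix $x$ and apply (3.7) to $y$. The pairs of kind (b) therefore have measure at most
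$$r^{(s-2\gamma)(J+j_1-2j_0)}\le\varepsilon^{s+s\beta/2-(2k+7)\gamma}.$$
Adding the two bounds proves the proposition. ∎

Transversal crossings are easier. For $x,y\in X$ and $\ell\in\mathcal L$,
$$\big|\{\xi:\ |D|\le\varepsilon,\ |D'|\ge\varepsilon^\beta/2\}\big|\le C\Lambda\varepsilon^{1-2\beta}. \tag{3.10}$$
Indeed $|D''|\le2\Lambda$. Cut $[0,1]$ into $O(\Lambda\varepsilon^{-\beta})$ intervals of length at most $\varepsilon^\beta/(8\Lambda)$. On each interval which meets the set one has $|D'|\ge\varepsilon^\beta/4$, so that interval contributes at most $8\varepsilon^{1-\beta}$.

### 3.4 The optimal exponent

**Corollary 3.5** *Every $s$ with $0<s<\min(1,2/k)$ is admissible.*

*Proof.* Let $s$ in this range be admissible, and take $\beta=(1-s)/4$. Then $1-2\beta\ge s+\kappa$. For large $J$, Proposition 3.4 and (3.10) give
$$\int\big|\{(x,y)\in X^2:\ |D|\le\varepsilon\}\big|\,d\omega\le\varepsilon^{s+3\kappa/4}. \tag{3.11}$$

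Let $\mu_\omega^X$ be the image under $\Phi_\omega$ of the restriction of $m_\xi$ to $X$. Consider the intervals $[w-\varepsilon,w+\varepsilon]$ on which $\mu_\omega-\mu^X_\omega$ carries at least half of the mass of $\mu_\omega$. Their centres can be covered by a subfamily of bounded multiplicity. By (3.5), these centres form a set of $\mu_\omega$-measure $O(\varepsilon^{c'})$.

For any other centre, $\mu_\omega$-mass greater than $\varepsilon^{s+\kappa/2}$ implies $\mu^X_\omega$-mass greater than $\varepsilon^{s+\kappa/2}/2$. By (3.11) and Markov's inequality, the latter occurs at $w=\Phi_\omega(x)$ only for a set of $(x,\omega)\in X\times\Omega$ of measure $O(\varepsilon^{\kappa/4})$.

Hence $s+\kappa/2$ is admissible. The function $\kappa(s,(1-s)/4)$ is continuous and positive on the range considered. The supremum of the admissible numbers, which is positive, therefore cannot lie in that range. ∎

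## 4. Regularity of the laws

### 4.1 A gain on average

Fix a smooth even probability density $K$ supported in $[-1/4,1/4]$. Write $f_\varepsilon(w)=\varepsilon^{-1}f(w/\varepsilon)$, and put
$$\psi=K-K_2,\qquad \Delta(\mu,\varepsilon)=\|\mu*\psi_\varepsilon\|_1 .$$
The quantity $\Delta$ is subadditive in $\mu$ and is at most twice the total variation of $\mu$. For probability measures it has two further elementary properties:

- it is Lipschitz in $\log\varepsilon$, uniformly in $\mu$;
- if two random variables differ by at most $\eta$ outside an event of probability $\eta'$, the values of $\Delta$ on their laws differ by $O(\eta'+\eta/\varepsilon)$.

**Proposition 4.1** *If $k<2$, there is $\sigma>0$ such that $\int\Delta(\mu_\omega,\varepsilon)\,d\omega\le\varepsilon^\sigma$ for small $\varepsilon$.*

*Proof.* Take $\beta=1/8$. Since $\kappa(1,\beta)>0$, Corollary 3.5 provides an admissible $s$ with $s+\kappa>1$.

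As $\psi$ has mean zero, $\psi*\psi=\Theta'$ with $\Theta$ smooth and supported in $[-1,1]$. Let $\chi:[0,1]\to[0,1]$ be smooth, zero at the endpoints and equal to $1$ on $[\varepsilon^\beta,1-\varepsilon^\beta]$, with $|\chi'|\le C\varepsilon^{-\beta}$. For each $\ell$,
$$\int_0^1\chi\,\|\mu^X_\omega*\psi_\varepsilon\|_2^2\,d\xi=\iint_{X^2}\int_0^1H\,\varepsilon^{-1}\Theta'(D/\varepsilon)\,d\xi\,dx\,dy, \tag{4.1}$$
where $H=\chi(\xi)(1+\xi)^2(1+\xi x)^{-2}(1+\xi y)^{-2}$.

Let $\vartheta$ be smooth, zero on $[-1/2,1/2]$ and equal to $1$ outside $[-1,1]$. Split the integrand by means of $\vartheta(D'/\varepsilon^\beta)$. By Proposition 3.4, the part with factor $1-\vartheta$ contributes $O(\varepsilon^{s+\kappa-1-C_0\gamma})$.

In the other part we integrate by parts in $\xi$. The inner integral becomes
$$-\int_0^1\Theta(D/\varepsilon)\,\partial_\xi\Big(\frac{H\,\vartheta(D'/\varepsilon^\beta)}{D'}\Big)d\xi .$$
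This integrand is $O(\Lambda\varepsilon^{-2\beta})$ and is supported in the set (3.10). The contribution is therefore $O(\varepsilon^{1/2-2\gamma})$.

Thus (4.1) is $O(\varepsilon^{\sigma_0-C_0\gamma})$, where $\sigma_0=\min(s+\kappa-1,1/2)>0$. The measure $\mu_\omega^X$ is supported in $[-\Lambda,\Lambda]$. The Cauchy–Schwarz inequality and (3.5) give
$$\int\Delta(\mu_\omega,\varepsilon)\,d\omega\le C\big(\varepsilon^{(\sigma_0-(C_0+1)\gamma)/2}+\varepsilon^{c'}+\varepsilon^\beta\big).$$
It remains to fix $J$ large. ∎

### 4.2 Weights below two

We now return from a typical $\xi$ to $\xi=0$.

**Theorem 4.2** *Let $0<k<2$ and let $u:[0,1]\to\mathbb R$ be Lipschitz. The law $\mu$ of $\ell_0\circ F+u$ has a density in $L^1\cap L^{1+\delta}$ for some $\delta>0$.*

*Proof.* Let $t$ be small and put $r=t^\theta$. Let $W$ be the set of minimal words with $tq_g^k\ge r$. They have length at most $N=O(\log1/t)$. Since $k<2$, we can fix $\theta>0$ so small that
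$$q_g^{-2}\le r^{A+2},\qquad q_g^{k-2}\le r^2\qquad(g\in W). \tag{4.2}$$

Put $\Delta^*(\omega)=\sup_{r\le\varepsilon\le\sqrt r}\Delta(\mu_\omega,\varepsilon)$. Apply Proposition 4.1 on a grid of step $r^{\sigma/4}$ in $\log\varepsilon$. This gives
$$\int\Delta^*\,d\omega\le Cr^{\sigma/4}\log(1/r). \tag{4.3}$$
If $\xi$ changes by at most $r^{A+2}$, then $\Phi_\omega$ changes by $O(r^2)$ on $G_{1/r}$, and $m_\xi$ changes by $O(r)$ in total variation. So $\Delta^*$ changes by $O(r)$. With $\omega_0=(\ell_0,0)$, (4.2) therefore gives
$$\Delta^*(\omega_0g)\le\int\Delta^*(\omega g)\,d\omega+Cr\qquad(g\in W). \tag{4.4}$$

Decompose $\mu$ according to the intervals $I_g$, $g\in W$. If $tq_g^k>\sqrt r$, the last digit of $g$ exceeds $r^{-1/(2k)}-1$. The intervals of these words have total length $O(Nr^{1/(2k)})$.

For the other words we rescale by $q_g^k$ and use (2.1). By (4.2), the oscillation of $q_g^ku$ on $I_g$ is $O(r^2)$. So the conditional law on $I_g$ has $\Delta(\cdot,t)\le\Delta^*(\omega_0g)+Cr$.

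Summing over $g$, and using (4.4), Lemma 2.1 and (4.3), we find
$$\Delta(\mu,t)\le CN\big(r^{1/(2k)}+r+r^{\sigma/4}\log(1/r)\big)\le t^{\sigma'}$$
for some $\sigma'>0$.

The series $\mu=\mu*K+\sum_{j\ge1}\mu*\psi_{2^{-j}}$ therefore converges in $L^1$. Its $j$-th term is $O(2^j)$ in $L^\infty$. By interpolation it also converges in $L^{1+\delta}$ for $\delta<\sigma'$. ∎

### 4.3 Weights at least two

We first note that
$$F|_{G_M}\ \text{satisfies a Hölder condition with every exponent less than }k/2. \tag{4.5}$$
Indeed, let $x\ne y$ in $G_M$ have longest common prefix $g$, of length $n=O(1+\log q_g)$. Their next three digits are at most $M(n+3)^2$, so $|x-y|\ge c_Mq_g^{-2}(n+1)^{-6}$. On the other hand, (2.1) and (2.2) give $|F(x)-F(y)|\le C_Mq_g^{-k}(n+1)^{2A}$.

**Theorem 4.3** *Let $k\ge2$. The law of $\ell_0\circ F$ is carried by a set of Hausdorff dimension $2/k$, and it vanishes on every Borel set of smaller dimension.*

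*Proof.* By (4.5), each set $\ell_0(F(G_M))$ has dimension at most $2/k$. Their union over integers $M$ carries the law.

Conversely, let $s<2/k$. It is admissible by Corollary 3.5. By (3.5), the measure of $\bigcap_{n\ge n_0}X_{2^{-n}}$ tends to $1$ as $n_0\to\infty$. Apply (3.7) with $j=\lceil k/2\rceil$. The image of Lebesgue measure on this intersection then gives mass $O(\varepsilon^{s-C_0\gamma})$ to intervals of length $\varepsilon$. It therefore vanishes on sets of dimension less than $s-C_0\gamma$. Let $n_0\to\infty$, then $J\to\infty$, then $s\to2/k$. ∎

For example, the law of $\sum_{j\ge1}q_j^{-k}$ has a density for $0<k<2$ and is singular for $k>2$. This series is not constant, since it is positive and is arbitrarily small on sets of positive measure.

## 5. Quantum modular forms and cotangent sums

### 5.1 Fractions with a given denominator

For $q\ge2$ let $\mathcal W_q$ be the set of words $g$ of even length $n$ with $q_g=q$. Both
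$$g\mapsto p_g/q\qquad\text{and}\qquad g\mapsto r_g=q_{n-1}/q_n$$
are bijections from $\mathcal W_q$ onto the reduced fractions in $(0,1)$ with denominator $q$ (see A1.1). Let $F_g$ be the sum of the $n$ terms of (1.3) determined by $g$.

**Proposition 5.1** *Let $u$ be Lipschitz. There is $\delta>0$ such that a uniform $g\in\mathcal W_q$ and a uniform $x\in(0,1)$ can be coupled so that*
$$F_g+u(p_g/q)=F(x)+u(x)+O(q^{-\delta})$$
*outside an event of probability $O(q^{-\delta})$.*

*Proof.* Let $M=q^\theta$ with $0<\theta<\min\{1/24,k/(16A)\}$. By A1.3, the proportion of $g\in\mathcal W_q$ with a digit larger than $M$ is $O(M^{-1}\log^2q)$.

Let $\mathcal E$ be the set of minimal words $e$ with $q_e\ge q^{1/8}$ whose digits are at most $M$. For large $q$ they satisfy $q_e\le q^{1/6}$, so there are $O(q^{1/3})$ of them. Their intervals cover all but $O(M^{-1}\log q)$ of $(0,1)$.

By Möbius inversion, each $I_e$ contains $\varphi(q)|I_e|+O(q^{1/6})$ reduced fractions of denominator $q$, where $\varphi$ is Euler's function. We can therefore couple $g$ and $x$ so that, outside an event of probability $O(M^{-1}\log^2q+q^{-1/3})$:

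- they have a common prefix $e\in\mathcal E$;
- the digits of $g$ are at most $M$;
- $x\in G_M$.

Then $F_g$ and $F(x)$ both equal $F_e+O(q_e^{-k}(M\log^2q)^A)$, and $|x-p_g/q|\le q_e^{-2}$. ∎

### 5.2 Quantum modular forms

Let $S,T$ generate a finite subgroup of $O(d)$. Let $f:\mathbb Q_{\ge0}\to\mathbb R^d$ satisfy
$$f(x+1)=Tf(x)\quad(x\ge0),\qquad f(x)-x^{-k}Sf(1/x)=h(x)\quad(0<x\le1),$$
with $h$ as in (1.2). Put $\rho_a=(ST^a)^{-1}$. Applying these relations at the points $q_{j-1}/q_j$ and telescoping, we get
$$q^{-k}\rho_g\,f(r_g)=f(0)+F_g\qquad(g\in\mathcal W_q). \tag{5.1}$$
For a real periodic form, that is when $d=1$, $T=1$ and $S=\pm1$, the factor $\rho_g$ equals $1$.

**Corollary 5.2** *Let $\ell_0$ be any linear form and let $g$ be uniform in $\mathcal W_q$. As $q\to\infty$, the variable $q^{-k}\ell_0(\rho_gf(r_g))$ converges in law. Suppose that the limit is not a point mass.*

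1. *If $k<2$, the limit has a density in $L^{1+\delta}$, and the distribution functions converge uniformly with error $O(q^{-\delta})$, for some $\delta>0$.*
2. *If $k>2$, the limit is singular, of dimension $2/k$.*

*Proof.* Combine (5.1), Proposition 5.1 and Theorems 4.2 and 4.3. A density in $L^{1+\delta}$ has a Hölder continuous distribution function, so the coupling gives the stated rate. ∎

### 5.3 The cotangent sums

**Theorem 5.3** *Let $\alpha>-1$ be real and not an odd integer. For $p$ uniform among the reduced residues modulo $q$, the variable $q^{-1-\alpha}c_\alpha(p/q)$ converges in law, and the limit has a density $\varrho_\alpha$. If $|\alpha|<1$, there is $\delta>0$ such that $\varrho_\alpha\in L^{1+\delta}$ and, uniformly in $t$,*
$$\frac{\#\{p\in(\mathbb Z/q\mathbb Z)^\times:\ c_\alpha(p/q)\le tq^{1+\alpha}\}}{\varphi(q)}=\int_{-\infty}^t\varrho_\alpha(w)\,dw+O(q^{-\delta}).$$

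*Proof.* Take $k=1+\alpha$, $d=1$, $\rho_a=-1$ and $h=h_\alpha$. Apply (1.1) at $q_{j-1}/q_j$, multiply by $(-1)^jq_j^{-k}$ and sum over $j$. Since $\sum_{j\le n}(-1)^{j-1}/(q_{j-1}q_j)=p_n/q_n$, we obtain
$$q^{-k}c_\alpha(r_g)=F_g-\lambda\,p_g/q\qquad(g\in\mathcal W_q). \tag{5.2}$$
By Proposition 5.1, the limit law is that of $F(x)-\lambda x$.

(a) *The case $|\alpha|<1$.* By Theorem 4.2 and Proposition 5.1, it suffices to show that $F$ is not almost everywhere constant.

If it were, (2.1) and (2.2) would give $F_g=\text{const}+O(q_g^{-k})$. For $g=(1,q-1)$ one has $r_g=1/q$ and $p_g=q-1$. Hence (5.2) would give
$$q^{-k}c_\alpha(1/q)=\text{const}+O(q^{-1}+q^{-k}). \tag{5.3}$$

On the other hand,
$$q^{-k}c_\alpha(1/q)=\frac1{2q}\sum_{m=1}^{q-1}V(m/q),\qquad V(t)=\cot(\pi t)\big[\zeta(-\alpha,t)-\zeta(-\alpha,1-t)\big].$$
Since $\zeta(-\alpha,t)=t^\alpha+\zeta(-\alpha,1+t)$, the function $V$ differs from $\pi^{-1}(t^{\alpha-1}+(1-t)^{\alpha-1})$ by a function of bounded variation. Therefore
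$$q^{-k}c_\alpha(1/q)=\frac{q^{-\alpha}}\pi\sum_{m<q}m^{\alpha-1}+\text{const}+O(1/q).$$
Up to a constant and $O(1/q)$, this equals $\pi^{-1}\log q$ if $\alpha=0$, and $\pi^{-1}\zeta(1-\alpha)q^{-\alpha}$ otherwise. As $\zeta(1-\alpha)\ne0$ and $\alpha<\min(1,k)$, this contradicts (5.3).

(b) *The case $\alpha>1$.* Here $\lambda\ne0$, because $\alpha$ is not an odd integer. By (4.5), $F|_{G_M}$ satisfies a Hölder condition with an exponent greater than $1$. So $F(x)-\lambda x$ is locally bi-Lipschitz on each $G_M$, and preimages of null sets are null. ∎

## A1. Appendix: continued fractions

**A1.1** For a word $g$ of length $n$ one has $q_n\ge2^{(n-1)/2}$, $q_n\le(a_n+1)q_{n-1}$ and $|I_g|=1/(q_n(q_n+q_{n-1}))$. Reversing the word gives $q_{n-1}/q_n=[0;a_n,\dots,a_1]$. Every rational in $(0,1)$ has exactly two expansions, and their lengths differ by one.

**A1.2** Under $x=1/(a+x')$, the measure $(1+\xi x)^{-2}dx$ becomes $(a+\xi+x')^{-2}dx'$. This is proportional to $m_{1/(a+\xi)}$, and induction gives the conditioning rule of 2.1.2. It is the classical Brodén–Borel–Lévy formula [IK].

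In particular, given the preceding digits, $a_j>t$ has probability at most $2/t$. Hence $q_n^b\le\prod_{j\le n}(a_j+1)^b$ is integrable for $0<b<1$.

**A1.3** Suppose that an expansion of the reduced fraction $p/q$ has $a_{j+1}>M$. Then $b=q_j<q$ satisfies $0<|pb-p_jq|<q/(Mb)$. For each $b$, at most $2q/(Mb)$ residues $p$ satisfy such an inequality. Summing over $b$ gives $O(q\log q/M)$ fractions. We also use $\varphi(q)\gg q/\log q$.

## References

[BC] S. Bettin and J. B. Conrey, "Period functions and cotangent sums", *Algebra Number Theory* **7** (2013).

[BD1] S. Bettin and S. Drappeau, "Limit laws for rational continued fractions and value distribution of quantum modular forms", *Proc. London Math. Soc.* **125** (2022).

[BD2] S. Bettin and S. Drappeau, "On quantum modular forms of non-zero weights", arXiv preprint (2022).

[Be] S. Bettin, "On the distribution of a cotangent sum", *Int. Math. Res. Not.* (2015).

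[BFLM] J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, "Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus", *J. Amer. Math. Soc.* **24** (2011).

[HS] M. Hochman and P. Shmerkin, "Local entropy averages and projections of fractal measures", *Ann. of Math.* **175** (2012).

[IK] M. Iosifescu and C. Kraaikamp, *Metrical Theory of Continued Fractions*, Kluwer (2002).

[LPTX] J. Li, W. Pan, Y. Tong and D. Xu, "Dimensions of surface repellers and attractors of non-linear planar IFSs", arXiv:2608.30744.

[MMY] S. Marmi, P. Moussa and J.-C. Yoccoz, "Complex Brjuno functions", *J. Amer. Math. Soc.* **14** (2001).

[MR] H. Maier and M. Th. Rassias, "Generalizations of a cotangent sum associated to the Estermann zeta function", *Commun. Contemp. Math.* **18** (2016).

[PS] Y. Peres and W. Schlag, "Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions", *Duke Math. J.* **102** (2000).

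[RS] H. Ren and W. Shen, "A dichotomy for the Weierstrass-type functions", *Invent. Math.* **226** (2021).

[So] B. Solomyak, "On the random series $\sum\pm\lambda^n$ (an Erdős problem)", *Ann. of Math.* **142** (1995).

[T] M. Tsujii, "Fat solenoidal attractors", *Nonlinearity* **14** (2001).

[Z] D. Zagier, "Quantum modular forms", in *Quanta of Maths*, Clay Math. Proc. **11** (2010).
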